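\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.7in,top=1.06in,bottom=1.06in]{geometry}
\usepackage{etoolbox}
\usepackage[hidelinks]{hyperref}

\patchcmd{\thebibliography}{\section*{\refname}}{\section{\refname}}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calS}{\mathcal S}
\newcommand{\upto}[1]{\binom{[n]}{\le #1}}
\numberwithin{equation}{section}

\title{A complete intersection theorem for every size bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all \(1\le t\le k\le n\), we show that a \(t\)-intersecting family
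of subsets of \([n]\) of size at most \(k\) is no larger than the best
Frankl family truncated at size \(k\). For \(t\ge2\), there are no other
extremal families. Gu and Wu recently proved the bound for \(2k<n+t\),
as conjectured by Ahlswede, Bey, Engel and Khachatrian. More generally,
a Frankl family is optimal for every nonnegative size-dependent weight
that is nonincreasing or is supported on the sizes below \((n+t)/2\).
The proof is a coupling of lattice walks.
\end{abstract}

\noindent\textbf{Keywords.} Intersecting families, Boolean lattice,
Profile vector, Lattice walk, Coupling.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 05D05.

\section{Introduction}

Let \([n]=\{1,\ldots,n\}\), and let \([a,b]\) denote an interval of
integers. We call a family of sets \emph{\(t\)-intersecting} when any
two members, not necessarily distinct, have at least \(t\) common
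points, and \emph{intersecting} when this holds with \(t=1\). The
subsets of \([n]\) with exactly \(k\) points form \(\binom{[n]}k\), and
those with at most \(k\) points form \(\upto k\). Throughout,
\(R=\lfloor(n-t)/2\rfloor\). The \emph{Frankl families} and their
truncations are
\[
 \calS_r=\{A\subseteq[n]:|A\cap[t+2r]|\ge t+r\},\qquad
 \calS_r^{\le k}=\calS_r\cap\upto k\qquad(0\le r\le R).
\]
All of them are \(t\)-intersecting. A \emph{copy} of a family is its
image under a permutation of \([n]\).

The subject begins with the following theorem. Its equality case is
contained in the work of Hilton and Milner~\cite{HM67}.

\begin{theorem}[Erd\H{o}s--Ko--Rado,~\cite{EKR61}]\label{thm:EKR}
Let \(n>2k\ge2\). An intersecting family \(\calF\subseteq\binom{[n]}k\)
has at most \(\binom{n-1}{k-1}\) members, with equality only if it
consists of all \(k\)-sets through one point.
\end{theorem}

For general \(t\), Frankl~\cite{Frankl78} and Wilson~\cite{Wilson84}
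found the range in which \(\calS_0\) is optimal among \(k\)-sets.
Ahlswede and Khachatrian then solved the uniform problem for all
parameters.

\begin{theorem}[Ahlswede--Khachatrian,~\cite{AK97}]\label{thm:AK}
Let \(1\le t\le k\le n\). Every \(t\)-intersecting
\(\calF\subseteq\binom{[n]}k\) satisfies
\(|\calF|\le\max_{0\le r\le R}\bigl|\calS_r\cap\binom{[n]}k\bigr|\).
\end{theorem}

When the sizes are unrestricted, the last Frankl family is optimal.

\begin{theorem}[Katona,~\cite{Katona64}]\label{thm:Katona}
Let \(1\le t\le n\). Every \(t\)-intersecting \(\calF\subseteq2^{[n]}\)
satisfies \(|\calF|\le|\calS_R|\).
\end{theorem}

Ahlswede, Bey, Engel and Khachatrian~\cite{ABEK02} studied the
intermediate problem in \(\upto k\). They solved it for \(t=1\),
conjectured the answer for \(2k<n+t\), and proved their conjecture in
several cases. Gu and Wu have now confirmed it.

\begin{theorem}[Gu--Wu,~\cite{GW26}]\label{thm:GW}
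Let \(1\le t\le k\le n\) and \(2k<n+t\). Every \(t\)-intersecting
\(\calF\subseteq\upto k\) satisfies
\(|\calF|\le\max_{0\le r\le R}|\calS_r^{\le k}|\).
\end{theorem}

They also raised the problem of describing the extremal families.
Our first theorem removes the restriction on \(k\) and solves this
equality problem for every \(t\ge2\).

\begin{theorem}\label{thm:main}
Let \(1\le t\le k\le n\). Every \(t\)-intersecting
\(\calF\subseteq\upto k\) satisfies
\[
 |\calF|\le\max_{0\le r\le R}|\calS_r^{\le k}|.
\]
For \(t\ge2\), equality holds if and only if \(\calF\) is a copy of
\(\calS_r^{\le k}\) for an index \(r\) attaining the maximum.
\end{theorem}

The last assertion needs \(t\ge2\): for \(t=1\) and \(k=n\), every
inclusion-maximal intersecting family is extremal.

We deduce Theorem~\ref{thm:main} from a weighted statement. Given real
numbers \(w_0,\ldots,w_n\ge0\), put \(w(\calF)=\sum_{A\in\calF}w_{|A|}\).
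Call the weights \emph{admissible} if
\begin{equation}\label{eq:admissible}
 w_aw_b\le w_{n+t-1-a}\,w_{n+t-1-b}
 \qquad(0\le a,b\le n,\ a+b\ge n+t).
\end{equation}
Two large classes of weights have this property.
\begin{itemize}
\item Nonincreasing weights are admissible, because \(n+t-1-a<b\) and
\(n+t-1-b<a\) in \eqref{eq:admissible}.
\item Weights with \(w_s=0\) for all \(s\ge(n+t)/2\) are admissible,
because the left side of \eqref{eq:admissible} is then zero.
\end{itemize}

\begin{theorem}\label{thm:weighted}
Let \(1\le t\le n\), and let \(w_0,\ldots,w_n\) be admissible.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item Every \(t\)-intersecting \(\calF\subseteq2^{[n]}\) satisfies
\[
 w(\calF)\le\max_{0\le r\le R}w(\calS_r).
\]
\item Suppose that \(2\le t\le k\le n\), that \(w_s>0\) for
\(t\le s\le k\), and that \(w_s=0\) for \(s>k\). Then every
\(t\)-intersecting \(\calF\subseteq\upto k\) attaining this bound is a
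copy of some \(\calS_r^{\le k}\).
\end{enumerate}
\end{theorem}

Bey and Engel~\cite{BE00} developed the methods of Ahlswede and
Khachatrian for weighted problems. The case \(a+b=n+t\) of
\eqref{eq:admissible} is a product condition of the kind used in their
generating set reduction; see \cite[Lemma~2.2]{GW26}. Bey also treated
a weighted problem on two levels; see \cite[Section~2.3]{GW26}. For the
weights \(w_s=p^s(1-p)^{n-s}\) with \(p\le1/2\), part (i) recovers the
known bound for product measures; see Filmus~\cite{Filmus17}.

Our proof uses neither generating sets~\cite{AK97} nor
pushing--pulling~\cite{AK99}, and part (i) depends on none of the
theorems quoted above. Taking \(w_s=\mathbf 1_{\{s=k\}}\) therefore
gives a short proof of Theorem~\ref{thm:AK} in its nontrivial range
\(2k<n+t\).

The \emph{profile} of a family lists its numbers of members of each
size. Erd\H{o}s, Frankl and Katona~\cite{EFK85} determined the convex
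hull of the profiles of intersecting families, and
Katona~\cite[Open problem~1]{Katona16} asked for the analogue for
\(t>1\). The next result answers this for sizes below \((n+t)/2\). In
that range, every coordinatewise maximal extreme point is the profile of
a truncated Frankl family.

\begin{corollary}\label{cor:profile}
Let \(1\le t\le k\le n\) and \(2k<n+t\), and let
\(\calF\subseteq\upto k\) be \(t\)-intersecting. There are
\(\lambda_0,\ldots,\lambda_R\ge0\) with sum \(1\) such that
\[
 \left|\calF\cap\binom{[n]}s\right|
 \le\sum_{r=0}^R\lambda_r\left|\calS_r\cap\binom{[n]}s\right|
 \qquad\text{for all }0\le s\le k.
\]
\end{corollary}

The proof of Theorem~\ref{thm:GW} relies on the unimodality of
\(|\calS_r^{\le k}|\) in \(r\). This can fail as soon as \(2k=n+t\).

\begin{example}
For \((n,k,t)=(14,8,2)\), the sizes of
\(\calS_0^{\le8},\ldots,\calS_6^{\le8}\) are
\[
 2510,\quad2938,\quad3040,\quad3025,\quad2955,\quad2871,\quad3003.
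\]
By Theorem~\ref{thm:main}, the maximum is \(3040\), and only the copies
of \(\calS_2^{\le8}\) attain it. In particular, the truncation
\(\calS_6^{\le8}\) of Katona's family is not optimal.
\end{example}

\section{Preliminaries}

In this section \(1\le t\le n\) and the admissible weights are fixed.
We record for each set which Frankl families contain it. A coupling
turns a shifted \(t\)-intersecting family into a random intersecting
family of such records, with the same expected weight. A reflection
argument then compares any intersecting family of records with a single
Frankl family.

\subsection{Shifts}

Shifting was introduced in~\cite{EKR61}; we refer to Frankl's
survey~\cite{Frankl87} for its basic properties. For \(i<j\), the
\emph{\((i,j)\)-shift} of \(\calF\) replaces each member \(A\) having
\(j\in A\) and \(i\notin A\) by \((A\setminus\{j\})\cup\{i\}\), unless
that set is already a member. A family changed by no shift is
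\emph{shifted}. Shifts keep the profile and the \(t\)-intersecting
property, and finitely many of them make any family shifted.

We include a proof of the following standard fact.

\begin{lemma}[Frankl,~\cite{Frankl78,Frankl87}]\label{lem:frankl}
If \(\calF\) is shifted and \(t\)-intersecting and \(A,B\in\calF\), then
\(|A\cap[h]|+|B\cap[h]|\ge h+t\) for some \(h\in[n]\).
\end{lemma}

\begin{proof}
Take a counterexample \(A,B\) with \(|A\cap B|\) smallest, and let \(j\)
be the \(t\)-th smallest point of \(A\cap B\). Then
\[
 |(A\cup B)\cap[j]|=|A\cap[j]|+|B\cap[j]|-t\le j-1,
\]
so some \(i<j\) lies outside \(A\cup B\). The set
\(B'=(B\setminus\{j\})\cup\{i\}\) belongs to \(\calF\). For \(h\ge j\)
we have \(|B'\cap[h]|=|B\cap[h]|\). For \(h<j\) we have
\(|A\cap B'\cap[h]|\le t-1\), whence
\(|A\cap[h]|+|B'\cap[h]|\le h+t-1\). So \(A,B'\) is a counterexample
with a smaller intersection.
\end{proof}

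To treat equality, we must be able to undo a shift. The connectivity
argument below is the usual one for uniform families; compare~\cite{AK97}.

\begin{lemma}\label{lem:unshift}
Let \(t\ge2\), \(0\le r\le R\) and \(t+r\le k\). If \(\calF\) is
\(t\)-intersecting and its \((i,j)\)-shift is a copy of
\(\calS_r^{\le k}\), then \(\calF\) is also a copy of
\(\calS_r^{\le k}\).
\end{lemma}

\begin{proof}
Write the \((i,j)\)-shift as
\(\calG=\{A\in\upto k:|A\cap Y|\ge t+r\}\), where \(|Y|=t+2r\).
The families \(\calF\) and \(\calG\) agree on the sets containing both
or neither of \(i,j\). For each \(C\subseteq[n]\setminus\{i,j\}\), they
contain equally many of the two sets \(C\cup\{i\}\) and \(C\cup\{j\}\).
If \(Y\) contains both or neither of \(i,j\), this number is always
\(0\) or \(2\), and \(\calF=\calG\).

These facts are symmetric in \(i\) and \(j\), so we may now assume that
\(i\in Y\) and \(j\notin Y\). Put \(Y'=Y\setminus\{i\}\). The number
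above equals \(1\) exactly for the members of
\[
 \calC=\{C\subseteq[n]\setminus\{i,j\}:|C|<k,\ |C\cap Y'|=t+r-1\}.
\]
Colour \(C\in\calC\) by the point \(c\in\{i,j\}\) for which
\(C\cup\{c\}\in\calF\). Two members of \(\calC\) with exactly \(t-1\)
common points have the same colour.

Let \(\calC_0=\binom{Y'}{t+r-1}\subseteq\calC\). If \(C\in\calC\), and
\(D\in\calC_0\) contains the \(r\)-set \(Y'\setminus C\), then
\(|C\cap D|=t-1\). Every colour used on \(\calC\) is therefore used on
\(\calC_0\). If \(C,C'\in\calC_0\) differ by one exchange of points,
then \(Y'\setminus(C\cap C')\) has \(r+1\le t+r-1\) points and lies in
some \(D\in\calC_0\). Thus \(C\) and \(C'\) both have the colour of
\(D\). It follows that only one colour occurs on \(\calC\). Hence
\(\calF\) is either \(\calG\) or the image of \(\calG\) under the
transposition of \(i\) and \(j\).
\end{proof}

\subsection{Walks and signatures}

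The representation of shifted families by lattice walks is due to
Frankl~\cite{Frankl78}. We associate with \(A\subseteq[n]\) the walk
\[
 x_i(A)=2|A\cap[i]|-i-t+1\qquad(0\le i\le n).
\]
It starts at height \(1-t\), and its \(i\)-th step goes up exactly when
\(i\in A\). We identify sets with their walks. At time \(i\), only
heights congruent to \(i+t-1\) modulo \(2\) will be considered. In
particular, \(x_{t+2r}(A)\) is odd, and it is positive exactly when
\(A\in\calS_r\). Define the \emph{signature} of \(A\) by
\[
 \sigma(A)=\{r\in[0,R]:A\in\calS_r\}=\{r\in[0,R]:x_{t+2r}(A)>0\}.
\]
For a family \(\calI\) of subsets of \([0,R]\), let
\[
 \widehat\calI=\{A\subseteq[n]:\sigma(A)\in\calI\}.
\]

For example, the walk of
\[
 D_r=[r+1,t+2r]
\]
takes \(r\) steps down, climbs to height \(1\) at time \(t+2r\), and
then only descends. Thus \(|D_r|=t+r\) and \(\sigma(D_r)=\{r\}\).

The weight of a set depends only on its final height. Put
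\(g(2s-n-t+1)=w_s\) for \(0\le s\le n\), and let \(g\) vanish
elsewhere, so that \(w_{|A|}=g(x_n(A))\). Replacing \(s\) by
\(n+t-1-s\) negates the final height. Hence \eqref{eq:admissible} says
that
\begin{equation}\label{eq:g}
 g(x)g(y)\le g(-x)g(-y)\qquad(x+y>0).
\end{equation}
Taking \(x=y\) gives
\begin{equation}\label{eq:g-single}
 g(y)\le g(-y)\qquad(y>0).
\end{equation}

\subsection{Coupling walks with prescribed signatures}

The inequality below is a reflected form of the path-switching argument
of Karlin and McGregor~\cite{KM59}. We use it to build a coupling, in
the spirit of Holley's monotone coupling~\cite{Holley74}.

Let \(S\subseteq[0,R]\). Every height is \emph{allowed for \(S\)} at a
time outside \(\{t,t+2,\ldots,t+2R\}\). At time \(t+2r\), the allowed
heights are the positive ones if \(r\in S\), and the negative ones if
\(r\notin S\). Define \(K_S(i,x)=0\) when \(x\) is not allowed for \(S\)
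at time \(i\). When it is allowed, define
\begin{equation}\label{eq:K}
 K_S(i,x)=
 \begin{cases}
  g(x),&i=n,\\
  K_S(i+1,x+1)+K_S(i+1,x-1),&i<n.
 \end{cases}
\end{equation}
Thus \(K_S(i,x)\) is the total weight of the continuations from
\((i,x)\) that use only allowed heights. In particular,
\[
 W_S:=K_S(0,1-t)=\sum_{A:\,\sigma(A)=S}w_{|A|}.
\]

\begin{lemma}\label{lem:switch}
Let \(S,T\subseteq[0,R]\) be disjoint. For \(0\le i\le n\) and heights
\(x,y\) with \(x+y\ge0\),
\[
 K_S(i,x)K_T(i,y)\le K_S(i,-y)K_T(i,-x).
\]
\end{lemma}

\begin{proof}
We use downward induction on \(i\). If \(x+y=0\), the two sides
coincide. Since \(x\) and \(y\) have the same parity, we may assume that
\(x+y\ge2\). We may also assume that, at time \(i\), the height \(x\) is
allowed for \(S\) and \(y\) is allowed for \(T\).

We claim that \(-y\) is then allowed for \(S\), and \(-x\) for \(T\).
Only a time \(i=t+2r\) needs checking, and there \(x\) and \(y\) are
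odd. They are not both positive, since \(r\notin S\cap T\). They are not
both negative, since \(x+y>0\). So \(-y\) has the sign of \(x\), and
\(-x\) has the sign of \(y\), as claimed.

Consequently \eqref{eq:K} applies to all four factors. For \(i=n\), the
assertion is \eqref{eq:g}. For \(i<n\) and \(e,f\in\{-1,1\}\), we have
\((x+e)+(y+f)\ge0\). The induction hypothesis gives
\[
\begin{aligned}
 K_S(i,x)K_T(i,y)
 &=\sum_{e,f}K_S(i+1,x+e)K_T(i+1,y+f)\\
 &\le\sum_{e,f}K_S(i+1,-y-f)K_T(i+1,-x-e)\\
 &=K_S(i,-y)K_T(i,-x).\qedhere
\end{aligned}
\]
\end{proof}

Call \(S\) \emph{active} if \(W_S>0\). Let \(U=(U_0,\ldots,U_{n-1})\)
have independent coordinates, each uniform on \((0,1)\). Using the same
\(U\) for all active \(S\), we construct random sets \(A_S\) as follows.
The walk of \(A_S\) starts at \(1-t\). When it is at height \(x\) at
time \(i<n\), put
\[
 p_S(i,x)=\frac{K_S(i+1,x+1)}{K_S(i,x)}.
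\]
The next step goes up if and only if
\begin{equation}\label{eq:rule}
 \begin{cases}
  U_i<p_S(i,x),&\text{when }x\ge0,\\
  1-U_i<p_S(i,x),&\text{when }x<0.
 \end{cases}
\end{equation}
A step of probability zero is never taken. Hence \(K_S\) stays positive
along the walk, the construction is well defined, and
\(\sigma(A_S)=S\).

\begin{lemma}\label{lem:coupling}
Let \(S\) and \(T\) be active, possibly equal.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If \(\sigma(A)=S\), then \(\mathbb P(A_S=A)=w_{|A|}/W_S\).
\item If \(S\cap T=\varnothing\), then \(x_i(A_S)+x_i(A_T)\le0\) for
every \(i\in[0,n]\) and every outcome \(U\).
\end{enumerate}
\end{lemma}

\begin{proof}
A step from \((i,x)\) to \((i+1,x')\) has probability
\(K_S(i+1,x')/K_S(i,x)\). Along a walk of positive weight and signature
\(S\), these quotients telescope to \(g(x_n)/W_S\). A walk of weight
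zero never occurs. This proves (i).

For (ii), the sum of the two heights is even, starts at \(2-2t\le0\),
and changes by at most \(2\) in one step. It suffices to show that two
walks at heights \(x\) and \(-x\) at a time \(i<n\) do not both step up.
By symmetry, let \(A_S\) be at height \(x\ge0\).

If \(x=0\), then \(i\ge t-1\) and \(i+1\equiv t\pmod2\). So
\(i+1=t+2r\) for some \(r\in[0,R]\), and two upward steps would give
\(r\in S\cap T\).

If \(x>0\), put \(p=p_S(i,x)\) and \(q=p_T(i,-x)\). By \eqref{eq:rule},
two upward steps require \(1-q<U_i<p\). Then \(p+q>1\), or equivalently
\(pq>(1-p)(1-q)\). Clearing denominators gives
\[
 K_S(i+1,x+1)K_T(i+1,-x+1)>K_S(i+1,x-1)K_T(i+1,-x-1).
\]
This contradicts Lemma~\ref{lem:switch} for the heights \(x+1\) and
\(-x+1\).
\end{proof}

\subsection{Reflection}

We now bound the weight of an intersecting family of signatures by the
classical reflection principle.

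\begin{lemma}\label{lem:reflection}
For every intersecting family \(\calI\) of subsets of \([0,R]\), there
is an \(r\in[0,R]\) such that
\[
 w(\widehat\calI)\le w(\calS_r).
\]
If \(t\ge2\) and \(\{r\}\notin\calI\), then moreover
\(w(\widehat\calI)\le w(\calS_r)-w_{t+r}\).
\end{lemma}

\begin{proof}
Let \(r=\max_{S\in\calI}\min S\), with \(r=0\) if \(\calI\) is empty.
Each member of \(\calI\) meets a member whose least point is \(r\).
Therefore
\begin{equation}\label{eq:helly}
 S\cap[0,r]\ne\varnothing\quad\text{and}\quad
 S\cap[r,R]\ne\varnothing\qquad(S\in\calI).
\end{equation}
Put \(m=t+2r\). Call a walk \emph{regular} if it visits zero both before
and after time \(m\).

A walk that is negative at time \(m\) and is not regular stays negative
on all of \([0,m]\) or on all of \([m,n]\). By \eqref{eq:helly}, it is
not in \(\widehat\calI\). Hence every member of \(\widehat\calI\) that
is not regular belongs to \(\calS_r\).

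Consider a regular walk whose first and last zeros occur at times \(a\)
and \(b\). Then \(a<m<b\), and the walk is negative before time \(a\).
Its \emph{class} consists of the walks obtained by negating the heights
on \([a,b]\), on \([b,n]\), on both, or on neither. These operations
preserve the zeros and the starting point, so the classes partition the
regular walks. We compare \(\widehat\calI\) with \(\calS_r\) on each
class.

If \(b=n\), the class consists of two walks \(P^+\) and \(P^-\), labelled
by their signs at time \(m\). Both have weight \(g(0)\). They are never
positive at the same time, so their signatures are disjoint. Thus
\(\widehat\calI\) contains at most one of them, while \(\calS_r\)
contains \(P^+\).

If \(b<n\), the class consists of four walks \(P^{\varepsilon\delta}\),
where \(\varepsilon\) is the sign at time \(m\) and \(\delta\) is the
sign at time \(n\). Let their final heights be \(\pm y\), with \(y>0\).
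The family \(\calS_r\) contains \(P^{+-}\) and \(P^{++}\), of total
weight \(g(-y)+g(y)\). In each of the pairs
\[
 \{P^{+-},P^{-+}\},\qquad\{P^{--},P^{++}\},\qquad\{P^{+-},P^{--}\},
\]
the two walks are never positive at the same time, so at most one of
them lies in \(\widehat\calI\). The first two pairs show that
\(\widehat\calI\) contains at most two walks of the class. The third
shows that at most one of these ends at \(-y\). By \eqref{eq:g-single},
their total weight is at most \(g(-y)+g(y)\). Summing over the classes
and the walks that are not regular proves the first assertion.

Now let \(t\ge2\) and \(\{r\}\notin\calI\). Then
\(D_r\in\calS_r\setminus\widehat\calI\). If \(m=n\), the walk \(D_r\) is
not regular, and its weight \(w_{t+r}\) is lost in the comparison above.
If \(m<n\), its only zeros are at times \(m-1\) and \(m+1\). The walks
of its class that are negative at time \(m\) then have no positive
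height up to time \(m\), and \eqref{eq:helly} excludes them from
\(\widehat\calI\). On this class, therefore, \(\widehat\calI\) is
contained in \(\calS_r\setminus\{D_r\}\). Again the weight \(w_{t+r}\)
is lost.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(i)]
Put \(M=\max_{0\le r\le R}w(\calS_r)\). Shifts do not change the weight,
so assume that \(\calF\) is shifted. For each outcome \(U\), define
\[
 \calI_U=\{S\subseteq[0,R]:S\text{ is active and }A_S\in\calF\}.
\]
If \(S,T\in\calI_U\), then Lemma~\ref{lem:frankl} gives an \(h\) with
\[
 x_h(A_S)+x_h(A_T)=2\bigl(|A_S\cap[h]|+|A_T\cap[h]|-h-t+1\bigr)>0.
\]
Lemma~\ref{lem:coupling}(ii) now forces \(S\cap T\ne\varnothing\). Thus
\(\calI_U\) is intersecting, and Lemma~\ref{lem:reflection} yields
\begin{equation}\label{eq:pointwise}
 w(\widehat{\calI_U})\le M\qquad\text{for every }U.
\end{equation}
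A set whose signature is not active has weight zero. By
Lemma~\ref{lem:coupling}(i),
\begin{equation}\label{eq:mean}
 \mathbb E\,w(\widehat{\calI_U})
 =\sum_{S\text{ active}}W_S\,\mathbb P(A_S\in\calF)
 =\sum_{A\in\calF}w_{|A|}=w(\calF).
\end{equation}
Hence \(w(\calF)\le M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(ii)]
Here \(w(\calF)=M\ge w_t>0\). Suppose first that \(\calF\) is shifted.
By \eqref{eq:pointwise} and \eqref{eq:mean}, we have
\(w(\widehat{\calI_U})=M\) almost surely.

Choose \(\eta>0\) smaller than each of the finitely many positive
numbers \(p_S(i,x)\) and \(1-p_S(i,x)\). With positive probability all
the \(U_i\) are less than \(\eta\). Fix such an outcome with
\(w(\widehat{\calI_U})=M\). By \eqref{eq:rule}, a walk below zero now
steps down whenever that step has positive probability.

Let \(r\) be given by Lemma~\ref{lem:reflection} for \(\calI_U\). Then
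\(w(\calS_r)=M>0\), so \(t+r\le k\) and \(w_{t+r}>0\). The second
assertion of that lemma gives \(\{r\}\in\calI_U\), that is,
\(A_{\{r\}}\in\calF\).

We next identify \(A_{\{r\}}\). The set \(D_r\) has signature \(\{r\}\)
and positive weight, so each of its steps has positive probability.
Since \(1-t<0\), the first \(r\) steps of \(A_{\{r\}}\) go down. The next
\(t+r\) steps must all go up, because the walk is positive at time
\(t+2r\). If \(t+2r\le n-2\), the walk is negative at time \(t+2r+2\).
It therefore takes two steps down to height \(-1\), and then follows
\(D_r\) to the end. Consequently, either \(A_{\{r\}}=D_r\), or
\(n=t+2r+1\) and \(A_{\{r\}}=D_r\cup\{n\}\).

In the first case, shiftedness gives
\(\binom{[t+2r]}{t+r}\subseteq\calF\). A set outside \(\calS_r\) misses
\(r+1\) points of \([t+2r]\). It has at most \(t-1\) points in common
with any member of \(\binom{[t+2r]}{t+r}\) containing those \(r+1\)
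points. So \(\calF\subseteq\calS_r^{\le k}\). All members of
\(\calS_r^{\le k}\) have positive weight, and hence
\(\calF=\calS_r^{\le k}\).

In the second case \([r+1,n]\in\calF\), and shiftedness gives
\(\binom{[n]}{t+r+1}\subseteq\calF\). A set of size less than \(t+r\)
misses \(r+2\) points of \([n]\), so it meets some \((t+r+1)\)-set in at
most \(t-1\) points. Thus all members of \(\calF\) have size at least
\(t+r\). Two members of size \(t+r\) have a union of size at most
\(t+2r=n-1\). The complements of these members therefore form an
intersecting family of \((r+1)\)-sets, and \(n>2(r+1)\) because
\(t\ge2\). By Theorem~\ref{thm:EKR}, there are at most \(\binom{n-1}r\)
of them. On the other hand, \(\calS_r^{\le k}\) consists of
\(\binom{n-1}r\) sets of size \(t+r\) and all sets with sizes in
\([t+r+1,k]\). Since \(w(\calF)=w(\calS_r)\), the family \(\calF\)
contains all these larger sets, and equality holds in
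Theorem~\ref{thm:EKR}. Its \((t+r)\)-sets are then exactly those
avoiding one fixed point. Hence \(\calF\) is a copy of
\(\calS_r^{\le k}\).

Finally, let \(\calF\) be an arbitrary extremal family. A finite
sequence of shifts takes it to a shifted extremal family, which is a
copy of some \(\calS_r^{\le k}\) with \(t+r\le k\). Applying
Lemma~\ref{lem:unshift} to these shifts in reverse order completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weights \(w_s=\mathbf 1_{\{s\le k\}}\) are nonincreasing, hence
admissible. They satisfy \(w(\calF)=|\calF|\) and
\(w(\calS_r)=|\calS_r^{\le k}|\). Both assertions now follow from
Theorem~\ref{thm:weighted}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
Let \(\Pi\subseteq\mathbb R^{k+1}\) consist of the vectors that are
coordinatewise at most some convex combination of the profiles of
\(\calS_0^{\le k},\ldots,\calS_R^{\le k}\). This set is closed and
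convex. If the profile of \(\calF\) lies outside \(\Pi\), some linear
functional \((w_0,\ldots,w_k)\) is larger on that profile than its
supremum on \(\Pi\). The coefficients are nonnegative, since \(\Pi\) is
closed under decreasing any coordinate. Put \(w_s=0\) for \(s>k\).
These weights are admissible because \(2k<n+t\), and yet
\(w(\calF)>w(\calS_r)\) for every \(r\). This contradicts
Theorem~\ref{thm:weighted}(i).
\end{proof}

Some condition on the weights is necessary in
Theorem~\ref{thm:weighted}, and \eqref{eq:g-single} alone is not enough.
Let \(n=7\) and \(t=2\), and put \(w_2=w_3=w_6=1\), with all other
weights zero. Then \eqref{eq:g-single} holds, and the three Frankl
families have weights \(11\), \(11\) and \(7\). However, the five
\(3\)-sets containing \(\{1,2\}\) and the seven \(6\)-sets together form
a \(2\)-intersecting family of weight \(12\).

Katona's profile problem for sets of all sizes is not settled here. The
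example suggests asking whether, for arbitrary nonnegative weights, one
of the \(t\)-intersecting families
\[
 \{A\in\calS_r:|A|\ge a\}\cup\{A\subseteq[n]:|A|\ge n+t-a\}
 \qquad\bigl(0\le r\le R,\ t\le a\le\tfrac{n+t}2\bigr)
\]
is always optimal. We have not been able to prove or disprove this.

\end{document}
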